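\documentclass[11pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\RR{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Constant States and Flow Phases in a Crowded Transport Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Burger and Pietschmann on stationary
drift-diffusion with size exclusion and open boundaries. Their
characterisation of three phases in one dimension is derived from one
identity: the stationary flux is a weighted mean of the entrance, bulk and
exit fluxes of an arbitrary constant density. The argument uses only
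calculus, reproduces their estimates with the same constants, and covers the
remaining rates off the coexistence line. Comparison with constants also
replaces their two existence proofs by a single one, valid in every dimension
and for every square integrable velocity field.
\end{abstract}

\section{Introduction}

When particles of finite size are driven through a confined region, the
throughput can be limited by the entrance, by the exit, or by congestion in
between. This competition occurs for motor proteins on filaments as well as
for pedestrians in corridors, and its standard microscopic description is the
asymmetric exclusion process with open ends (cf.\ \cite{BE,CMZ,Wood}). Burger
and Pietschmann \cite{BP} studied a continuum counterpart on a bounded domain
$\Omega\subset\RR^n$, whose boundary contains an entrance $\Gamma$ and an exit
$\Sigma$. For a velocity field $u$ and a diffusion coefficient $\eps>0$, the
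stationary density $\rho$ solves
\begin{equation}\label{eq:pde}
 \nabla\cdot j=0,\qquad j=-\eps\nabla\rho+f(\rho)u,\qquad f(\rho)=\rho(1-\rho),
\end{equation}
and the rates $\alpha$, $\beta$ of entry and exit appear in the conditions
\begin{equation}\label{eq:bc}
 -j\cdot n=\alpha(1-\rho)\ \text{ on }\Gamma,\qquad
 j\cdot n=\beta\rho\ \text{ on }\Sigma,\qquad
 j\cdot n=0\ \text{ on }\partial\Omega\setminus(\Gamma\cup\Sigma).
\end{equation}
The main result of \cite{BP} is that in one dimension the density approaches
$\frac12$, $\alpha$ or $1-\beta$ as $\eps\to0$, depending on the rates and with
explicit error bounds (Theorems 4.3 and 4.4, in the numbering of the arXiv
version). It is preceded by two existence theorems, for incompressible and for
potential fields (Theorems 3.2 and 3.3), the first of which supplies pointwise
bounds on $\rho$. We reprove all four theorems without using any result of
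\cite{BP}.

In the original approach the pointwise bounds come from $H^2$-regularity and
Hopf's maximum principle. The flux bound in the maximal current phase is
obtained by contradiction, testing with smoothed Heaviside functions of the
density. Potential fields are handled by entropy variables, a regularised
minimisation problem inside a fixed-point argument, and a passage to the
limit. This existence technique was later adapted to the time-dependent
equation \cite{GSW} and to corridors of varying width \cite{IJSW}. The latter
paper, by Iuorio, Jankowiak, Szmolyan and Wolfram, is the closest to ours that
we know. It shows by a crossing argument that the flux increases with each of
the two rates, and it describes the profiles by geometric singular
perturbation theory. Their monotonicity lemma would give another route to the
flux bound, passing through a solution for intermediate rates, while their
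bounds on the density require a separate maximum principle. Here both kinds of
bounds are obtained by inserting the three constants $\frac12$, $\alpha$,
$1-\beta$ into one identity, and nothing has to be known about the solution in
advance.

Several ingredients are borrowed. That the flux should be compared with the
values $f(c)$ is the idea of the extremal current principle of Krug
\cite{Krug} and of Popkov and Sch\"utz \cite{PS}. The exponential weight in
our identity is the usual integrating factor, which also appears in the
uniqueness proofs of \cite{BP,IJSW}. The existence proof applies the
truncation method of Stampacchia \cite{St}, a standard tool for
drift-diffusion equations (cf.\ \cite{ABCHM}, and \cite{MPP} for box
constraints in a time-dependent problem). Our contribution there is only to
observe that it treats both cases of \cite{BP} at once, including the
rate-dependent bounds.

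Section \ref{sec:model} fixes the notion of solution and introduces the fluxes
of a constant state. Existence is proved in Section \ref{sec:basic} and the
phase estimates in Section \ref{sec:flow}. These estimates do not depend on
Section \ref{sec:basic}.

\section{Modelling and Constant States}\label{sec:model}

As in \cite{BP}, a weak solution of \eqref{eq:pde}--\eqref{eq:bc} is a function
$\rho\in H^1(\Omega)\cap L^\infty(\Omega)$ with
\begin{equation}\label{eq:weak}
 \eps\int_\Omega\nabla\rho\cdot\nabla\varphi\d x
 =\int_\Gamma\alpha(1-\rho)\varphi\d\sigma
 +\int_\Omega f(\rho)\,u\cdot\nabla\varphi\d x
 -\int_\Sigma\beta\rho\varphi\d\sigma
\end{equation}
for all $\varphi\in H^1(\Omega)$. The terms on the right describe entry,
transport and exit. At a constant density $c$ these mechanisms carry the
fluxes
\begin{equation}\label{eq:three}
 \alpha(1-c),\qquad c(1-c),\qquad \beta c,
\end{equation}
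and the right-hand side of \eqref{eq:weak} becomes
\begin{equation}\label{eq:R}
 R_c(\varphi):=\alpha(1-c)\int_\Gamma\varphi\d\sigma
 +c(1-c)\int_\Omega u\cdot\nabla\varphi\d x
 -\beta c\int_\Sigma\varphi\d\sigma .
\end{equation}
In general the three fluxes do not balance, so that $c$ is not a solution. Our
arguments use the direction of the imbalance.

\section{Basic Properties}\label{sec:basic}

We work under the following hypotheses. The last one is needed only for the
rate-dependent bounds.

\begin{assumption}\mbox{}

(H1) $\Omega\subset\RR^n$, $n\ge1$, is a bounded open set with Lipschitz
boundary, and $\Gamma,\Sigma\subset\partial\Omega$ are disjoint and
measurable.

(H2) $\eps>0$, $\alpha,\beta\ge0$ and $u\in[L^2(\Omega)]^n$.

(H3) $\alpha,\beta\le1$, and
$\int_\Omega u\cdot\nabla\varphi\d x=\int_\Sigma\varphi\d\sigma-\int_\Gamma\varphi\d\sigma$
for all $\varphi\in H^1(\Omega)$.
\end{assumption}

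The potential case of \cite{BP}, $u=\nabla V$ with $V\in H^1(\Omega)$, falls
under (H2). In their incompressible case $u\in[W^{1,\infty}(\Omega)]^n$ is
divergence free and $u\cdot n$ equals $-1$ on $\Gamma$, $1$ on $\Sigma$ and $0$
elsewhere, so the identity in (H3) holds by the divergence theorem.

\subsection{Existence of Stationary Solutions}

We use the following textbook facts. Under (H1) the embedding
$H^1(\Omega)\hookrightarrow L^2(\Omega)$ is compact and the trace
$H^1(\Omega)\to L^2(\partial\Omega)$ is bounded. If $w\in H^1(\Omega)$, then
$w_+=\max\{w,0\}$ lies in $H^1(\Omega)$, its gradient is
$\mathbf 1_{\{w>0\}}\nabla w$, and its trace is the positive part of the trace
of $w$. Finally, by Schauder's theorem \cite[Corollary 11.2]{GT}, a continuous
map of a nonempty closed convex subset of a Banach space into itself has a
fixed point if its image is relatively compact.

\begin{thm}[potential and incompressible case]\label{thm:exist}
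Under (H1) and (H2), problem \eqref{eq:pde}--\eqref{eq:bc} has a weak solution
with $0\le\rho\le1$. If (H3) holds as well, it has a weak solution with
\begin{equation}\label{eq:bounds}
 \min\{\alpha,1-\beta\}\le\rho\le\max\{\alpha,1-\beta\}.
\end{equation}
\end{thm}

\begin{proof}
Denote the asserted lower and upper bounds by $m$ and $M$, so that
$0\le m\le M\le1$. Then
\begin{equation}\label{eq:sign}
 R_M(\varphi)\le0\le R_m(\varphi)\qquad\text{for all nonnegative }\varphi\in H^1(\Omega).
\end{equation}
For $m=0$, $M=1$ this is immediate from \eqref{eq:R}. Under (H3) it follows from
\[
 R_c(\varphi)=(1-c)(\alpha-c)\int_\Gamma\varphi\d\sigma
 +c\,(1-\beta-c)\int_\Sigma\varphi\d\sigma .
\]

{\bf Fixed point:} The form
\[
 a(\rho,\varphi)=\int_\Omega(\eps\nabla\rho\cdot\nabla\varphi+\rho\varphi)\d x
 +\alpha\int_\Gamma\rho\varphi\d\sigma+\beta\int_\Sigma\rho\varphi\d\sigma
\]
is an equivalent scalar product on $H^1(\Omega)$. For $v$ in the closed convex
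set $K=\{v\in L^2(\Omega):m\le v\le M\}$, the Riesz representation theorem
gives a unique $\rho=Sv\in H^1(\Omega)$ with
\begin{equation}\label{eq:lin}
 a(\rho,\varphi)=\int_\Omega\big(f(v)\,u\cdot\nabla\varphi+v\varphi\big)\d x
 +\alpha\int_\Gamma\varphi\d\sigma\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Since $|f(v)u|\le|u|$ and $|v|\le1$, the set $S(K)$ is bounded in
$H^1(\Omega)$, hence relatively compact in $L^2(\Omega)$. By dominated
convergence along almost everywhere convergent subsequences, $v\mapsto f(v)u$
is continuous from $K$ to $[L^2(\Omega)]^n$, and therefore $S$ is continuous.
The truncation $T\rho=\min\{M,\max\{m,\rho\}\}$ maps $L^2(\Omega)$ continuously
into $K$. Thus $T\circ S$ has a fixed point $v\in K$. We set $\rho=Sv$, so that
$v=T\rho$.

{\bf Bounds:} Subtracting $a(c,\varphi)$ from \eqref{eq:lin} gives, for any
constant $c$,
\[
 a(\rho-c,\varphi)=R_c(\varphi)
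 +\int_\Omega\big((f(v)-f(c))\,u\cdot\nabla\varphi+(v-c)\varphi\big)\d x .
\]
Take $c=M$ and $\varphi=(\rho-M)_+$. The integral vanishes because $v=M$ on
$\{\rho>M\}$, so $a(\varphi,\varphi)=R_M(\varphi)\le0$ by \eqref{eq:sign}, and
$\varphi=0$. In the same way, $c=m$ and $\varphi=(m-\rho)_+$ give
$-a(\varphi,\varphi)=R_m(\varphi)\ge0$, and again $\varphi=0$. Hence
$m\le\rho\le M$ and $v=\rho$, which turns \eqref{eq:lin} into \eqref{eq:weak}.
\end{proof}

\section{Unidirectional Flow Characteristics}\label{sec:flow}

From now on $\Omega=(0,1)$, $u\equiv1$, $\Gamma=\{0\}$ and $\Sigma=\{1\}$. The
coefficient $\eps>0$ is arbitrary, and the rates $\alpha,\beta\ge0$ are not both
zero. The regimes to be distinguished are:
\begin{itemize}
\item the \emph{maximal current} phase $\min\{\alpha,\beta\}\ge\frac12$, with
limiting density $\frac12$;
\item the \emph{inflow limited} phase $\alpha<\min\{\beta,\frac12\}$, with
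limiting density $\alpha$;
\item the \emph{outflow limited} phase $\beta<\min\{\alpha,\frac12\}$, with
limiting density $1-\beta$.
\end{itemize}
Throughout this section $\rho\in H^1(0,1)$ is any weak solution, and no bounds
on it are presupposed. Test functions of compact support in \eqref{eq:weak}
show that $j$ is constant. As $\rho$ is continuous, it is then smooth on
$[0,1]$, and \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:ode}
 \eps\rho'=f(\rho)-j,\qquad j=\alpha(1-\rho(0))=\beta\rho(1).
\end{equation}
If $\alpha=0$, then $j=0$ and $\rho(1)=0$, so $\rho\equiv0=\alpha$ by uniqueness
for the initial value problem. Likewise $\beta=0$ forces $\rho\equiv1=1-\beta$.
The assertions below are trivial in these two cases, and we assume
$\alpha,\beta>0$ in all proofs.

\subsection{The Flux as a Weighted Mean}

We compare $\rho$ with a profile that solves the differential equation but
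need not satisfy the boundary conditions.

\begin{lemma}\label{lem:mean}
Let $\alpha,\beta>0$, and let $\eta\in C^1([0,1])$ satisfy
$\eps\eta'=f(\eta)-k$ with a constant $k$. Then $j$ is a convex combination of
$\alpha(1-\eta(0))$, $k$ and $\beta\eta(1)$. In particular, for every $c\in\RR$
it is a convex combination of the three fluxes \eqref{eq:three}.
\end{lemma}

\begin{proof}
The difference $w=\rho-\eta$ solves $\eps w'=(1-\rho-\eta)w-(j-k)$. With the
positive weight $E(x)=\exp\big(-\frac1\eps\int_0^x(1-\rho-\eta)\d y\big)$ this
reads $(Ew)'+\frac1\eps(j-k)E=0$. We integrate over $(0,1)$ and insert
$\rho(0)=1-j/\alpha$ and $\rho(1)=j/\beta$, which gives
\begin{equation}\label{eq:mean}
 \frac1\alpha\,\big(j-\alpha(1-\eta(0))\big)
 +\Big(\frac1\eps\int_0^1E\d x\Big)(j-k)
 +\frac{E(1)}\beta\,\big(j-\beta\eta(1)\big)=0 .
\end{equation}
All three coefficients are positive.
\end{proof}

The next statement is not needed for the estimates, but it entitles us to
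speak of \emph{the} solution.

\begin{prop}\label{prop:unique}
Problem \eqref{eq:ode} has exactly one solution.
\end{prop}

\begin{proof}
Existence is a case of Theorem \ref{thm:exist}. If $\eta$ is a second solution,
with flux $k$, all three numbers in Lemma \ref{lem:mean} equal $k$. Thus $j=k$
and $\rho(0)=\eta(0)$, so $\rho$ and $\eta$ solve the same initial value
problem.
\end{proof}

Two choices of the constant take the place of the maximum principle.

\begin{lemma}\label{lem:tv}
All values of $\rho$ lie in the closed interval with end points $\alpha$ and
$1-\beta$, and
\begin{equation}\label{eq:tv}
 \int_0^1|\rho'|\d x\le|1-\alpha-\beta| .
\end{equation}
\end{lemma}

\begin{proof}
For $c=\alpha$, Lemma \ref{lem:mean} places $j=\alpha(1-\rho(0))$ between
$\alpha(1-\alpha)$ and $\alpha\beta$. For $c=1-\beta$ it places $j=\beta\rho(1)$
between $\alpha\beta$ and $\beta(1-\beta)$. So both $\rho(0)$ and $\rho(1)$ lie
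between $\alpha$ and $1-\beta$. Moreover $\rho$ is monotone, because $\rho'$
solves the linear equation $\eps(\rho')'=(1-2\rho)\rho'$ and thus cannot change
sign. Both claims follow.
\end{proof}

\subsection{Characterization of the Three Phases}

In each phase we write $\eps\rho'$ as a sum of two terms of the same sign and
discard one of them.

\begin{thm}[Maximal Current Phase]\label{thm:max}
If $\min\{\alpha,\beta\}\ge\frac12$, then $j\ge\frac14$ and
\[
 \int_0^1\Big(\rho-\frac12\Big)^2\d x\le\eps\,|1-\alpha-\beta| .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:mean} with $c=\frac12$, the flux is a convex combination of
$\frac\alpha2$, $\frac14$ and $\frac\beta2$. Hence $j\ge\frac14$, and
\eqref{eq:ode} gives
\begin{equation}\label{eq:mc}
 -\eps\rho'=\Big(\rho-\frac12\Big)^2+\Big(j-\frac14\Big)\ge\Big(\rho-\frac12\Big)^2 .
\end{equation}
Now integrate and apply \eqref{eq:tv}.
\end{proof}

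\begin{thm}[Inflow and Outflow Limited Phases]\label{thm:lim}
If $\alpha<\min\{\beta,\frac12\}$, then
\[
 \int_0^1|\rho-\alpha|\d x\le\eps\,\frac{|1-\alpha-\beta|}{\kappa_{\rm in}},
 \qquad \kappa_{\rm in}=\min\{\beta-\alpha,\,1-2\alpha\}.
\]
If $\beta<\min\{\alpha,\frac12\}$, then
\[
 \int_0^1|\rho-1+\beta|\d x\le\eps\,\frac{|1-\alpha-\beta|}{\kappa_{\rm out}},
 \qquad \kappa_{\rm out}=\min\{\alpha-\beta,\,1-2\beta\}.
\]
\end{thm}

\begin{proof}
Let $\alpha<\min\{\beta,\frac12\}$. Since $j=\alpha(1-\rho(0))$, equation
\eqref{eq:ode} can be written as
\begin{equation}\label{eq:in}
 \eps\rho'=(1-\alpha-\rho)(\rho-\alpha)+\alpha\,(\rho(0)-\alpha).
\end{equation}
By Lemma \ref{lem:tv}, $\rho-\alpha$ does not change sign and
$1-\alpha-\rho\ge\kappa_{\rm in}>0$. The two terms on the right therefore have
the same sign, and $\kappa_{\rm in}|\rho-\alpha|\le\eps|\rho'|$. Integration and
\eqref{eq:tv} give the first estimate. The second is the first one applied to
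$x\mapsto1-\rho(1-x)$, which solves \eqref{eq:ode} with $\alpha$ and $\beta$
interchanged.
\end{proof}

Theorem \ref{thm:max} is \cite[Theorem 4.3]{BP}. For
$\max\{\alpha,\beta\}<\frac12$ we have $\kappa_{\rm in}=\beta-\alpha$ and
$\kappa_{\rm out}=\alpha-\beta$, and Theorem \ref{thm:lim} is then exactly
\cite[Theorem 4.4]{BP}. The ranges $\alpha<\frac12\le\beta$ and
$\beta<\frac12\le\alpha$ are not covered by those two theorems.

\begin{rem}
The Hopf--Cole substitution $\rho=\eps\phi'/\phi$ turns the differential
equation into $-\eps^2\phi''+\eps\phi'=j\phi$ with $\phi>0$. Lemma
\ref{lem:mean} is thus a relative of Barta's inequality \cite{Barta}, which
encloses a principal eigenvalue between the extreme values of $L\psi/\psi$ for
a positive trial function $\psi$. Here the entrance and the exit each
contribute one further value.
\end{rem}

\subsection{Boundary Layers}

Solving the differential inequalities above shows where the deviation from the
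limiting density is concentrated.

\begin{cor}
For $0<x<1$ we have
\begin{align*}
 |\rho(x)-\tfrac12|&\le\eps/\min\{x,1-x\}
 &&\text{in the maximal current phase},\\
 |\rho(x)-\alpha|&\le|1-\alpha-\beta|\,e^{-\kappa_{\rm in}(1-x)/\eps}
 &&\text{in the inflow limited phase},\\
 |\rho(x)-1+\beta|&\le|1-\alpha-\beta|\,e^{-\kappa_{\rm out}x/\eps}
 &&\text{in the outflow limited phase}.
\end{align*}
\end{cor}

\begin{proof}
In the first case, \eqref{eq:mc} shows that $w=\rho-\frac12$ is nonincreasing
and that $(1/w)'\ge1/\eps$ wherever $w\ne0$. If $w(x)>0$, integration over
$[0,x]$ gives $w(x)\le\eps/x$. If $w(x)<0$, integration over $[x,1]$ gives
$-w(x)\le\eps/(1-x)$. In the second case $w=|\rho-\alpha|$ satisfies
$\eps w'\ge\kappa_{\rm in}w$ and $w(1)\le|1-\alpha-\beta|$, by \eqref{eq:in} and
Lemma \ref{lem:tv}. So $e^{-\kappa_{\rm in}x/\eps}w(x)$ is nondecreasing, and
comparison with $x=1$ gives the claim. The third case follows by the symmetry
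used in Theorem \ref{thm:lim}.
\end{proof}

\section{Summary \& Outlook}

The phase estimates of Burger and Pietschmann follow from identity
\eqref{eq:mean} and the monotonicity of $\rho$. The constants $\alpha$ and
$1-\beta$ bound the density, the constant $\frac12$ bounds the flux, and a
second solution gives uniqueness. Existence in any dimension rests on the sign
condition \eqref{eq:sign} for two constants, and needs neither elliptic
regularity nor the entropy structure.

As in \cite{BP}, no limiting profile is asserted on the coexistence line
$\alpha=\beta<\frac12$. Our arguments also rely on the equation being scalar.
For the cross-diffusion systems that describe several species, comparison with
constants is in general not available, and entropy variables remain the
natural tool.

\end{document}
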